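\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\cL}{\mathcal L}
\newcommand{\fg}{\mathfrak g}
\newcommand{\vre}{\varepsilon}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\mix}{mix}
\DeclareMathOperator{\Fl}{Fl}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
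\newtheorem{dfn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\begin{document}
\title[Random walks with memory]{Random walks with memory on homogeneous spaces, and a sharp test for generic type on fractals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simmons and Weiss proved that certain random walks with independent, identically distributed increments equidistribute in the space of lattices, and deduced that typical points of self-similar sets are of generic type. We remove both independence and stationarity, and determine how much memory the walk may have. Let $\pi_n$ be the best probability of guessing the position at time $n$ from all later increments. For any expanding process with finitely many possible increments, on a finite volume homogeneous space of a simple Lie group, almost every path equidistributes provided $\sum \pi_n/n<\infty$. The same test gives generic type for non-flat measures on self-similar sets. The test is optimal: forgetting $(1+\vre)\log_2\log n$ bits by time $n$ is enough, and forgetting $\log_2\log n$ bits is not.
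\end{abstract}
\maketitle

\section{Overview}
This paper concerns the role of independence in two theorems of Simmons and Weiss \cite{SW}, one about random walks and one about Diophantine approximation. In both, the driving process turns out to be almost arbitrary. It must keep some randomness and forget a little of its past, and we find exactly how little. Two special cases are stated here, and the general results are in \S\ref{sec:main} and \S\ref{sec:dioph}.

Let $E$ be a finite set. We call a probability measure $\beta$ on $E^\N$ \emph{elliptic} if there is $p>0$ such that
\[
\beta(b_{n+1}=e\mid b_1,\dots,b_n)\ge p\qquad(n\ge0,\ e\in E).
\]
Apart from this bound, each letter may depend in any way on the time and on all earlier letters.

\begin{thm}\label{thm:walk}
Let $X=\SL_{d+1}(\R)/\SL_{d+1}(\Z)$, with invariant probability measure $m_X$. For $e\in E=\{1,\dots,t\}$ let
\[
g_e=\begin{bmatrix}c_eO_e&\mathbf y_e\\0&c_e^{-d}\end{bmatrix},
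\qquad c_e>1,\quad O_e\in\SO_d(\R),\quad \mathbf y_e\in\R^d,
\]
where $\mathbf y_1=0$ and the $\mathbf y_e$ span $\R^d$. Let $\beta$ be elliptic, let $x\in X$ and $z_n=g_{b_n}\cdots g_{b_1}x$, and put
\begin{equation}\label{eq:pi}
\pi_n=\sup_\psi\ \beta\big\{b:\dist\big(z_n,\psi(b_{n+1},b_{n+2},\dots)\big)<e^{-n^2}\big\},
\end{equation}
the supremum being over measurable maps $\psi:E^\N\to X$. If
\begin{equation}\label{eq:test}
\sum_{n\ge1}\frac{\pi_n}{n}<\infty,
\end{equation}
then $(z_n)$ is equidistributed with respect to $m_X$ for $\beta$-a.e.\ $b$.
\end{thm}

For a Bernoulli measure $\pi_n$ decays exponentially (Example \ref{ex:states}), and we recover \cite[Theorem 1.1]{SW}. Condition \eqref{eq:test} asks for far less. It holds, for instance, if $\pi_n\le(\log n)^{-1-\vre}$ for large $n$.

The theorem of Simmons and Weiss builds on work of Benoist and Quint \cite{BQ1,BQ3}. It was extended to other expanding laws by Eskin and Lindenstrauss \cite{EL} and by Prohaska, Sert and Shi \cite{PSS}, and made effective by B\'enard, He and Zhang \cite{BHZ}. These results concern independent, identically distributed increments. Prohaska and Sert \cite{PS} treated Markov chains and raised the question of more general increment processes. Shao \cite{Sh} treated processes which are exponentially close to convolutions. Our results give no rate, but they assume neither stationarity nor any mixing of the increments.

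\begin{thm}\label{thm:fractal}
Let $(\phi_e)_{e\in E}$ be an irreducible finite system of contracting similarities of $\R^d$ with the open set condition, and let $s(b)$ be the point of the limit set coded by $b\in E^\N$. For a probability measure $\beta$ on $E^\N$ put
\begin{equation}\label{eq:varpi}
\varpi_n=\sup_\psi\ \beta\{b:\psi(b_{n+1},b_{n+2},\dots)=(b_1,\dots,b_n)\}.
\end{equation}
\begin{itemize}
\item[(a)] If $\beta$ is elliptic and $\sum\varpi_n/n<\infty$, then $s(b)$ is of generic type for $\beta$-a.e.\ $b$.
\item[(b)] Let $\delta_n\in[1/n,1]$ be non-increasing with $\sum\delta_n/n=\infty$. Then there is an elliptic $\beta$, with $\varpi_n\le\delta_n$ for large $n$, such that for $\beta$-a.e.\ $b$ the point $s(b)$ is not of generic type.
\end{itemize}
\end{thm}

Hausdorff measure on the limit set comes from a Bernoulli measure, so (a) contains \cite[Theorem 1.2]{SW}. The construction in (b) also shows that \eqref{eq:test} cannot be weakened in Theorem \ref{thm:walk}.

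As an illustration, consider a doubling measure whose support is the middle thirds Cantor set. Its digit process is elliptic, and $\varpi_n$ is the best probability of recovering $s$ from $3^ns \bmod 1$. By \cite[Theorem 8.4]{SW}, almost no point is badly approximable. Theorem \ref{thm:fractal} gives the optimal condition on $\varpi_n$ under which almost every point is of generic type, and hence has a normal continued fraction \cite[Theorem 13.1]{SW}.

Conditions of this kind have a history on the circle. The condition $\varpi_n\to0$ is the conservativity used by Host \cite{Ho} in the study of normal numbers; see also \cite{Li,HS}. The shape of \eqref{eq:test} recalls the criterion of Davenport, Erd\H os and LeVeque \cite{DEL}.

The reason for \eqref{eq:test} is the following. Fix a test function and a tolerance. We show that, with very high probability, the increments after time $n$ can bias the ergodic average up to time $N\ge n^3$ for only a \emph{bounded} number of the possible positions at time $n$. The list of these positions is a bounded set of guesses for $z_n$. So a bias has probability $O(\pi_n)$, up to a negligible error. The bound on the list comes from a rigidity theorem for random measures, which we prove by an entropy argument.

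Part 1 treats random walks. Part 2 contains the Diophantine results and the proof of optimality.

\part{Random walks on homogeneous spaces}

\section{Main results -- Walks with arbitrary memory}\label{sec:main}
Let $G$ be a Lie group with finitely many components, whose identity component is simple and noncompact with finite center. Let $\Lambda$ be a lattice such that $X=G/\Lambda$ is connected. Write $m_X$ for the invariant probability measure and $\bar X=X\cup\{\infty\}$ for the one-point compactification.

Let $\fg$ be the Lie algebra and $D=\dim\fg$. We use the inner product given by the Killing form and a Cartan involution, and the resulting right-invariant metric. Put $|g|=\log\|\Ad g\|$. Since $\Ad g$ preserves the Killing form, $|g^{-1}|=|g|$ and $\det\Ad g=\pm1$. The action of $g$ on $X$ is $e^{|g|}$-Lipschitz. Let $\cV$ be the compact set of decomposable unit vectors in the spaces $\bigwedge^j\fg$, $0<j<D$, on which $G$ acts through $\Ad$.

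Fix a finite family $(g_e)_{e\in E}$ in $G$, and $C_0\ge1$ with $|g_e|\le C_0$. Let $B=E^\N$, with shift $T$, and let $\FF_n$ be generated by $b_1,\dots,b_n$. Write $g_{n,l}=g_{b_l}\cdots g_{b_{n+1}}$. For a probability measure $\beta$ on $B$ and $\lambda>0$, put
\begin{equation}\label{eq:q}
q_n^m=\sup_{v\in\cV}\ \beta\big(\|g_{n,n+m}v\|<e^{\lambda m}\ \big|\ \FF_n\big).
\end{equation}

\begin{dfn}
The measure $\beta$ is \emph{expanding} if for some $\lambda>0$,
\[
\lim_{m\to\infty}\ \limsup_{N\to\infty}\ \frac1N\sum_{n<N}q_n^m=0\qquad\beta\text{-a.s.}
\]
\end{dfn}

A Bernoulli measure satisfying conditions (I)--(III) of \cite[Theorem 2.1]{SW} is expanding, as is shown in the proof of \cite[Proposition 3.3]{SW}. The hypothesis on $\pi_n$ below takes the place of the absence of finite orbits assumed there.

\begin{thm}\label{thm:main}
Let $\beta$ be expanding, let $x\in X$ and $z_n=g_{0,n}x$, and define $\pi_n$ by \eqref{eq:pi}.
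\begin{itemize}
\item[(i)] If $\liminf\pi_n=0$, then $\frac1N\sum_{n<N}\delta_{z_n}\to m_X$ in probability.
\item[(ii)] If $\sum\pi_n/n<\infty$, then the convergence is almost sure.
\end{itemize}
\end{thm}

For Part 2 we need test functions which also depend on the path. The next statement contains Theorem \ref{thm:main}.

\begin{thm}\label{thm:ext}
Keep this notation. Let $K$ be a compact metrizable group, let $k_e\in K$ $(e\in E)$, and put $\kappa_n=k_{b_1}\cdots k_{b_n}$. Let $F:B\times K\times\bar X\to\R$ be continuous, with $\int F(b,k,y)\,dm_X(y)=0$ for all $b,k$. Then
\[
S_N=\frac1N\sum_{n<N}F(T^nb,\kappa_n,z_n)
\]
tends to $0$, in probability in case \textup{(i)} and almost surely in case \textup{(ii)}.
\end{thm}

Both rest on the following rigidity statement. In it, $\FF_n$ denotes the $\sigma$-algebra generated by $(\theta_j,b_j)_{j\le n}$, and $q_n^m$ is defined by \eqref{eq:q} for this filtration.

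\begin{thm}\label{thm:rigid}
Let $(\theta_n,b_n)_{n\in\Z}$ be a stationary process, where $b_n\in E$ and $\theta_n$ is a probability measure on $X$ without atoms. Suppose that $\theta_n=g_{b_n}\theta_{n-1}$, and that $\liminf_{m\to\infty}\E q_0^m=0$ for some $\lambda>0$. Then $\theta_0=m_X$ almost surely.
\end{thm}

We will use three standard facts.

\smallskip
\emph{Azuma's inequality}, applied to each residue class modulo $m$: if $\zeta_n\in[0,1]$ is $\FF_{n+m}$-measurable, then
\begin{equation}\label{eq:azuma}
\PP\Big(\Big|\sum_{n<N}\big(\zeta_n-\E[\zeta_n\mid\FF_n]\big)\Big|>\vre N\Big)\le Ce^{-cN},
\end{equation}
with $c,C>0$ depending only on $m$ and $\vre$.

\smallskip
\emph{Exponential mixing} (see \cite[\S3]{KM}): if $f\in C_c^\infty(X)+\R$ and $m_X(f)=0$, then for some $c,C>0$,
\begin{equation}\label{eq:mixing}
|\langle f\circ g,f\rangle_{L^2(m_X)}|\le Ce^{-c|g|}\qquad(g\in G).
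\end{equation}

\smallskip
\emph{Oseledec's theorem}, in the form of \cite{Ka}: if $(b_n)$ is stationary, then almost surely there is a symmetric operator $A$ on $\fg$, with $\tr A=0$ and $\|A\|\le C_0$, such that
\begin{equation}\label{eq:osel}
\log\big\|\big(\Ad(g_{0,n})e^{-nA}\big)^{\pm1}\big\|=o(n).
\end{equation}

\smallskip
We write $O_*(1)$ for a random variable $\Xi$ with $\PP(|\Xi|>t)\le Ce^{-ct}$, where $c$ and $C$ do not depend on the measure or on the scales under discussion.

For a probability measure $\theta$ and a countable partition $\cP$, let $I(\cP)(y)=-\log\theta(\cP(y))$, and let $I(\cQ|\cP)=I(\cP\vee\cQ)-I(\cP)$. We have
\begin{align}
I(\cQ|\cP)&\le\log M+O_*(1)\ \text{ on cells of $\cP$ meeting at most $M$ cells of $\cQ$},\label{eq:I1}\\
I(\cQ|\cP\vee\cP')&\le I(\cQ|\cP)+O_*(1).\label{eq:I2}
\end{align}
In each case the exponential of the left side minus the main term has integral at most $1$, and Markov's inequality applies.

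\section{Gaussian smoothing, and positivity of entropy growth}\label{sec:linear}
This section takes place in $\R^D$, $D\ge3$. We show that a sufficiently spread out family of volume preserving linear maps increases entropy, averaged over scales, unless the measure has dimension close to $0$ or to $D$ at most scales. This alternative is in the spirit of Hochman's inverse theorem \cite{Hoc}.

For a symmetric matrix $A$ and a nonzero decomposable vector $v$, let $\chi(A,v)=\lim_{u\to\infty}u^{-1}\log\|e^{uA}v\|$. A compactly supported probability measure $\nu$ on the symmetric matrices of trace zero is \emph{positive} if, for every such $v$ of degree $0<j<D$, we have $\chi(A,v)>0$ for $\nu$-a.e.\ $A$.

Let $Z$ be a bounded random vector. Let $I_Z(L)$ be the information of the cube of the grid $e^{-L}\Z^D$ which contains $Z$, and let $H_Z(L)=\E I_Z(L)$. Put
\[
\mix_{\vre,R,N}(Z)=\frac1N\int_0^N\PP\big(\vre R<I_Z(L+R)-I_Z(L)<(D-\vre)R\big)\,dL.
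\]

\begin{prop}\label{prop:linear}
Let $\nu$ be positive and $\vre,\delta>0$. There are $C$ and $R_0$, and for each $R\ge R_0$ there is $c\in(0,1]$, with the following property. If $U\ge2$ and $N$ is large in terms of $\nu,\vre,\delta,R,U$, then every bounded $Z$ satisfies
\[
\int\frac1N\int_0^N\big(H_{e^{UA}Z}(L)-H_Z(L)\big)\,dL\,d\nu(A)\ge cU\big(\mix_{\vre,R,N}(Z)-\delta\big)_+-C.
\]
\end{prop}

We begin by choosing good coordinates. Let $e_1,\dots,e_D$ be an orthonormal eigenbasis of $A$, with eigenvalues $\alpha_1\le\dots\le\alpha_D$. For $h\in\SL_D(\R)$ write $h=kp$, with $k$ orthogonal and $p$ upper triangular in this basis, and put $A^h=kAk^{-1}$. Then
\begin{equation}\label{eq:parallel}
\big\|\big(e^{uA^h}he^{-uA}\big)^{\pm1}\big\|=\|e^{uA}p^{\pm1}e^{-uA}\|\le D\|h^{\pm1}\|\qquad(u\ge0).
\end{equation}
The next lemma is the barycenter construction for stable measures; compare \cite{KLM}. For a matrix $\Gamma$ we write $\Gamma^\circ$ for its trace-free part. In expressions involving $\Gamma$ the norm is the Hilbert--Schmidt norm.

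\begin{lem}\label{lem:bary}
If $\nu$ is positive, there are $h\in\SL_D(\R)$ and $c>0$ such that $\int A^h\,d\nu=0$, and $\int\|[A^h,\Gamma]\|^2\,d\nu\ge c\|\Gamma^\circ\|^2$ for all symmetric $\Gamma$.
\end{lem}

\begin{proof}
Let
\[
\mathsf b_A(h)=\sum_{j<D}(\alpha_{j+1}-\alpha_j)\log\|h(e_1\wedge\dots\wedge e_j)\|,\qquad\mathsf b=\int\mathsf b_A\,d\nu.
\]
Let $Y\ne0$ be symmetric of trace zero, with orthonormal eigenbasis $(e_i')$ and eigenvalues $y_1\le\dots\le y_D$. The function $u\mapsto\mathsf b_A(e^{uY})$ is convex. To compute its slope at infinity, choose a basis $(w_j)$ adapted to both flags. Thus $w_1,\dots,w_j$ span the same space as $e_1,\dots,e_j$, and for some permutation $\sigma$ the $w_j$ with $\sigma(j)\le i$ span the same space as $e'_1,\dots,e'_i$. The slope is
\[
\sum_{j<D}(\alpha_{j+1}-\alpha_j)\sum_{l\le j}y_{\sigma(l)}=-\sum_l\alpha_ly_{\sigma(l)}.
\]
The right side is symmetric in $A$ and $Y$, so the slope also equals
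\[
\sum_{i<D}(y_{i+1}-y_i)\,\chi(A,e'_1\wedge\dots\wedge e'_i),
\]
which is positive for $\nu$-a.e.\ $A$. Hence $\{Y:\mathsf b(e^Y)\le\mathsf b(1)\}$ is closed, star-shaped and contains no ray. It is therefore compact. Since $\mathsf b$ is left invariant under $\SO_D(\R)$, it has a minimum point $h$.

The derivative of $\mathsf b_A(e^{uY}h)$ at $u=0$ is $-\tr(YA^h)$, so $\int A^hd\nu=0$. If the second assertion failed, some nonscalar symmetric $\Gamma$ would commute with almost every $A^h$. An eigenspace of $\Gamma$ and its orthogonal complement would be $A^h$-invariant. By \eqref{eq:parallel} and positivity, $A^h$ would have positive trace on both, which is impossible.
\end{proof}

Next we smooth $Z$. The identities below are known in information theory \cite{GSV,PP}, and we include their short derivation. Let $W$ be a standard Gaussian vector independent of $Z$. For $t\in\R^D$ let $Y=\diag(e^{t_j})Z+W$, and let $e^{f}$ be the density of $Y$. Subscripts on $f$ denote derivatives in the space variable $y$. Put
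\[
v=\nabla f(Y)=-\E[W\mid Y],\qquad\Gamma=1+\nabla^2f(Y)=\operatorname{Cov}(W\mid Y).
\]
The higher derivatives of $f$ at $Y$ are, up to sign, conditional cumulants of $W$. So every derivative of positive order has all its moments bounded \emph{independently of $Z$ and $t$}. All integrations by parts below are justified because $Z$ is bounded.

Differentiating the Gaussian kernel gives $\partial_{t_j}f=-1-y_jf_j-f_{jj}-f_j^2$. Put
\[
\cL_j=\partial_{t_j}+(y_j+2f_j)\partial_j+\partial_j^2 .
\]
Integration by parts shows that $\partial_{t_j}\E F(Y)=\E\cL_jF(Y)$ whenever $F$ is a polynomial in $f$ and its derivatives. The equation for $f$ gives
\begin{equation}\label{eq:gen}
\cL_jf=f_j^2-1,\qquad\cL_jf_{ik}=-(\delta_{ij}+\delta_{kj})f_{ik}-2f_{ij}f_{kj}.
\end{equation}
In particular, the expectation of a fixed polynomial in $\Gamma$ is Lipschitz in $t$, uniformly in $Z$.

Let $\hat H(Z)$ be the differential entropy of $Z+W$, so that $\hat H=-\E f(Y)$ at the vector $\diag(e^{t_j})Z$. As $\E f_j^2=-\E f_{jj}$, we obtain
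\[
\partial_{t_i}\hat H=\E\Gamma_{ii}\in[0,1],\qquad\partial_{t_j}\E\Gamma_{ii}=2\delta_{ij}\E\Gamma_{ii}-2\E\Gamma_{ij}^2 .
\]
Since $\hat H$ is rotation invariant, two consequences follow. First,
\begin{equation}\label{eq:lip}
|\hat H(\gamma Z)-\hat H(Z)|\le D\log\max\|\gamma^{\pm1}\|\qquad(\gamma\in\GL_D(\R)).
\end{equation}
Second, if $A$ is symmetric, and $\hat H$ and $\Gamma$ refer to the vector $e^Le^{uA}Z$, then
\begin{equation}\label{eq:hess}
\partial_u\hat H=\E\tr(A\Gamma),\qquad\partial_u^2\hat H=\E\|[A,\Gamma]\|^2+\partial_L\E\tr(A^2\Gamma).
\end{equation}
The last term will disappear on averaging over $L$.

To compare different scales we couple the noises, as in stochastic localization \cite{El}. Let $(W_L)_{L\in\R}$ be a stationary Ornstein--Uhlenbeck process independent of $Z$, with $dW=-W\,dL+\sqrt2\,d\tilde{\mathsf B}$. Let $Y_L=e^LZ+W_L$, and let $f,v,\Gamma$ now refer to $Y_L$. For $L'<L$, the variable $Y_{L'}$ is $e^{L'-L}Y_L$ plus noise independent of $(Z,W_L)$. So for functions of $(Z,W_L)$, conditioning on $(Y_{L'})_{L'\le L}$ is the same as conditioning on $Y_L$. It follows that
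\[
dY=(Y+2v)\,dL+\sqrt2\,d\mathsf B,\qquad\text{where }d\mathsf B=d\tilde{\mathsf B}-\sqrt2(W+v)\,dL,
\]
and $\mathsf B$ is a Brownian motion in the filtration of $Y$. Put
\[
\xi=\frac{\tr\Gamma}D\ge0,\qquad J=-f(Y)-\frac{|W|^2}2,\qquad J'=f(Y)+DL .
\]
It\^o's formula and \eqref{eq:gen} give
\begin{equation}\label{eq:ito}
\begin{aligned}
d\xi&=\big(2\xi(1-\xi)-\tfrac2D\|\Gamma^\circ\|^2\big)\,dL+\sqrt2\,\nabla\xi\cdot d\mathsf B,\\
dJ&=|W+v|^2\,dL-\sqrt2\,(W+v)\cdot d\tilde{\mathsf B},\\
dJ'&=|v|^2\,dL+\sqrt2\,v\cdot d\mathsf B .
\end{aligned}
\end{equation}

These processes measure information and its deficiency:
\begin{equation}\label{eq:compare}
J_L=I_Z(L)+O_*(1),\qquad J'_L=DL-I_Z(L)+O_*(1).
\end{equation}
Indeed, keeping only the cube of $Z$ in the integral which defines $e^f$ gives $-f(Y_L)\le I_Z(L)+O(1+|W_L|^2)$. In the other direction, the conditional densities of $Y_L$ given the various cubes have uniformly bounded sum, so $\E\exp(f(Y_L)+I_Z(L))=O(1)$. Taking expectations in \eqref{eq:compare}, we also get
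\begin{equation}\label{eq:compare2}
\hat H(e^LZ)=H_Z(L)+O(1).
\end{equation}

\begin{lem}\label{lem:scalar}
Let $\tau(L)=\E\|\Gamma_L^\circ\|^2$. For all $R,\delta>0$ there are $\tau_0>0$ and $N_0$, independent of $Z$, such that if $N\ge N_0$ and $\frac1N\int_0^N\tau\le\tau_0$, then
\[
\frac1N\int_0^N\PP\big(J_{L+R}-J_L\ge1\text{ and }J'_{L+R}-J'_L\ge1\big)\,dL\le\delta.
\]
\end{lem}

\begin{proof}
The symmetry of third derivatives gives $\sum_i\partial_i\Gamma^\circ_{ik}=(D-1)\partial_k\xi$. By integration by parts, Cauchy--Schwarz and the moment bounds,
\[
\E|\nabla\xi|^2\ll\E\|\nabla\Gamma^\circ\|^2=-\E\langle\Gamma^\circ,\Delta\Gamma^\circ+v\cdot\nabla\Gamma^\circ\rangle\ll\tau^{1/2}.
\]
By \eqref{eq:ito}, therefore,
\[
\frac d{dL}\E(1-\xi)^2=-4\,\E\,\xi(1-\xi)^2+O(\tau^{1/2}).
\]
So the function $\eta=\tau+\E|\nabla\xi|^2+\E\,\xi(1-\xi)^2$ has average $O(\tau_0^{1/2}+1/N)$ on $[0,N]$. It now suffices to show that, for fixed $R$, the probability in the statement tends to $0$ with $\int_L^{L+R}\eta$, uniformly in $Z$ and $L$. We write $o(1)$ in this sense.

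By \eqref{eq:ito} and the moment bounds, $\E(\xi_{L'}-\xi_L)^2=o(1)$ for $L\le L'\le L+R$. Let $\Omega$ be the event $\xi_L\le1/2$. Up to an event of probability $o(1)$, we have $\xi_{L'}\le3/4$ on $\Omega$ and $\xi_{L'}\ge1/4$ off $\Omega$. Hence
\[
\int_L^{L+R}\E\,1_\Omega|W+v|^2=D\int_L^{L+R}\E\,1_\Omega\,\xi\ll\int_L^{L+R}\eta+o(1)=o(1).
\]
Integration by parts gives $\E\,\xi|v|^2=\E[D\xi(1-\xi)-v\cdot\nabla\xi]\ll\eta^{1/2}$, so
\[
\int_L^{L+R}\E\,1_{\Omega^c}|v|^2\le4\int_L^{L+R}\E\,\xi|v|^2+o(1)=o(1).
\]
By \eqref{eq:ito} and the It\^o isometry, $1_\Omega(J_{L+R}-J_L)$ and $1_{\Omega^c}(J'_{L+R}-J'_L)$ are $o(1)$ in $L^1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:linear}]
Take $h$ from Lemma \ref{lem:bary}, and let constants depend on $\nu$. Put
\[
\Psi(u)=\int\frac1N\int_0^N\hat H(e^Le^{uA^h}hZ)\,dL\,d\nu(A).
\]
By \eqref{eq:parallel}, \eqref{eq:lip} and \eqref{eq:compare2}, the quantity to be estimated is $\Psi(U)-\Psi(0)+O(1)$. By \eqref{eq:hess} and Lemma \ref{lem:bary}, $\Psi'(0)=0$ and $\Psi''=\mathcal G+O(1/N)$. Here $\mathcal G(u)\ge0$ is the corresponding average of $\E\|[A^h,\Gamma]\|^2$. For $N\ge U^2$ we get
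\[
\Psi(U)-\Psi(0)=\int_0^U(U-u)\,\mathcal G(u)\,du+O(1).
\]
This is enough if $\mix_{\vre,R,N}(Z)\le\delta$.

Suppose that $\mix_{\vre,R,N}(Z)>\delta$. By \eqref{eq:I1}, $I_{hZ}(L)=I_Z(L)+O_*(1)$. If $R_0$ is large, \eqref{eq:compare} shows that the average in Lemma \ref{lem:scalar}, for the vector $hZ$, exceeds $\delta/2$. That lemma and Lemma \ref{lem:bary} bound $\mathcal G(0)$ below by a positive constant depending only on $\nu,R,\delta$. Since $\mathcal G$ is uniformly Lipschitz, the last integral is at least $cU$.
\end{proof}

\section{Rigidity of equivariant random measures}\label{sec:rigid}
Here we prove Theorem \ref{thm:rigid}, whose hypotheses are in force throughout the section. We show that $\theta_0$ has positive dimension, then that it has nearly full dimension, and we conclude by mixing. This three-step plan is the one used in \cite{BH,BHZ}. Proposition \ref{prop:linear} replaces the projection theorems of those papers.

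For $y\in X$ let $r(y)=\min(1,\inf\{\|v\|:v\ne0,\ \exp(v)y=y\})$. This is bounded below on compact sets and satisfies $r(gy)\ge e^{-|g|}r(y)$. For some $c_0>0$, the map $v\mapsto\exp(v)y$ is $2$-bi-Lipschitz on the ball of radius $c_0r(y)$.

For each integer $L\ge0$ let $\cP_L$ be a Voronoi partition of a maximal $e^{-L}$-separated subset of $X$. Each cell lies between concentric balls of radii $e^{-L}/2$ and $e^{-L}$. For $0\le j\le L$, a ball of radius $O(e^{j-L})$ meets $O(e^{Dj})$ cells. This holds everywhere in $X$, because such a ball is the image of a ball in $G$.

Given the whole process, choose $y_0$ with law $\theta_0$, and define $(y_n)_{n\in\Z}$ by $y_n=g_{b_n}y_{n-1}$. The process $(\theta_n,b_n,y_n)$ is stationary. Put
\[
I_n(L)=-\log\theta_n(\cP_L(y_n)).
\]
If two finite random variables have the same law and an integrable difference, then the difference has mean zero, as one sees by truncation. Together with Birkhoff's theorem on ergodic components, this gives
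\begin{equation}\label{eq:sublinear}
\log r(y_n)=o(|n|)\qquad\text{almost surely}.
\end{equation}

\begin{lem}\label{lem:growth}
For every $\delta>0$ there are $c,C>0$ and an event $\Omega_*$, determined by $(\theta_n,b_n)$ and of probability at least $1-\delta$, such that for all $n\ge1$ and all unit vectors $v\in\fg$,
\[
\PP\big(\Omega_*\cap\{\|g_{-n,0}v\|<e^{\lambda n/2}\}\ \big|\ \FF_{-n}\big)\le Ce^{-cn}.
\]
\end{lem}

\begin{proof}
Let $\vre=\lambda/(8(\lambda+C_0))$, and choose $m$ with $\E q_0^m\le\vre\delta$. Let $\Omega_*$ be the event that $\sum_{j=1}^nq^m_{-j}\le\vre n$ for all $n$. The maximal ergodic inequality gives $\PP(\Omega_*)\ge1-\delta$.

Put $\ell_j=\log\|g_{-n,j}v\|$. By \eqref{eq:azuma}, on $\Omega_*$ and outside an event of conditional probability $Ce^{-cn}$, we have $\ell_{j+m}-\ell_j\ge\lambda m$ for all but $2\vre n$ indices $j\in[-n,0)$. For the other indices the difference is at least $-C_0m$. Summing over $j$ gives $m\ell_0+O(m^2)\ge\frac34\lambda mn$.
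\end{proof}

\begin{lem}\label{lem:posdim}
For every $\delta>0$ there is $\alpha>0$ such that $\PP(I_0(L)\ge\alpha L)\ge1-\delta$ for all large $L$.
\end{lem}

\begin{proof}
Let $(y'_n)$ be a copy of $(y_n)$, conditionally independent given the process, and let $d_n=\dist(y_n,y_n')$. This sequence is stationary, and it is positive because $\theta_0$ has no atoms. Let $\kappa=\min(1,\lambda)/2$. Take $\Omega_*$ for $\delta/2$, and let $\Omega_L$ be its intersection with the event
\[
r(y_{-j})\ge e^{-\kappa(j+L)/2}\qquad\text{for all }j\ge0.
\]
By \eqref{eq:sublinear}, $\PP(\Omega_L)\ge1-\delta/2-o(1)$.

Suppose that $\Omega_L$ holds and $d_0\le2e^{-L}$. Let $n\ge0$ be least with $d_{-n}>e^{-\kappa(n+L)}$. It is finite by recurrence, and $n\gg L$ because $d_{-n}\le e^{C_0n}d_0$. For $0\le j\le n$ we have $d_{-j}\ll e^{-\kappa L/2}r(y_{-j})$. Hence $y'_{-n}=\exp(v)y_{-n}$ for a unique small $v$, and the displacements at the times $-n,\dots,0$ are the images of $v$ under the adjoint action. For large $L$ this gives
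\[
\frac{\|g_{-n,0}v\|}{\|v\|}\le8e^{-L+\kappa(n+L)}<e^{\lambda n/2}.
\]
For each fixed $n$, the pair $(y_{-n},y'_{-n})$ is conditionally independent of the process given $\FF_{-n}$, since $\theta_{-n}$ is $\FF_{-n}$-measurable. We may thus apply Lemma \ref{lem:growth} and sum over $n\gg L$. We obtain
\[
\E\big[1_{\Omega_L}e^{-I_0(L)}\big]\le\PP\big(\Omega_L\cap\{d_0\le2e^{-L}\}\big)\le Ce^{-cL}.
\]
Markov's inequality completes the proof.
\end{proof}

Fix $\vre\in(0,1/4]$ and an integer $R$, and put $a_n(L)=I_n(L+R)-I_n(L)$. By \eqref{eq:I1},
\begin{equation}\label{eq:range}
-O_*(1)\le a_n(L)\le DR+O_*(1).
\end{equation}
We call $(n,L)$ \emph{empty} if $a_n(L)\le\vre R$, \emph{full} if $a_n(L)\ge(D-\vre)R$, and \emph{mixed} otherwise.

\begin{lem}\label{lem:mixed}
$\displaystyle\lim_{R\to\infty}\limsup_{N\to\infty}\frac1N\sum_{L<N}\PP\big((0,L)\text{ is mixed}\big)=0$.
\end{lem}

\begin{proof}
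For a probability measure $\theta$ on $X$ let
\[
\Fl_L(\theta,g)=\int\big(I(g^{-1}\cP_L)-I(\cP_L)\big)\,d\theta .
\]
By \eqref{eq:I1}, the integrand is $O(|g|)+O_*(1)$. Since $I_U(L)$ and $I_0(L)$ have the same law, the uniformly bounded variables
\[
F_{U,N}=\E\Big[\frac1{UN}\sum_{L<N}\Fl_L(\theta_0,g_{0,U})\ \Big|\ \FF_0\Big]
\]
have mean zero.

Let $\nu$ be the conditional law, given $\FF_0$, of the operator $A$ in \eqref{eq:osel}. Along a subsequence of values of $m$ we have $q_0^m\to0$ almost surely. Thus almost surely, for every $v\in\cV$, we have $\chi(A,v)\ge\lambda$ for $\nu$-a.e.\ $A$. So $\nu$ is positive. Fix $\delta>0$, and let $C,R_0,c$ be given by Proposition \ref{prop:linear} for $(\nu,\vre/2,\delta)$, chosen measurably. Set $c=0$ when $R<R_0$.

Condition on $\FF_0$ and fix $U$. Choose a locally finite partition of $X$ into sets $P$ with $\theta_0$-null boundaries, and points $x_P\in P$. We take the sets so small that, for each product $g$ of at most $U$ generators, $gP$ lies in the bi-Lipschitz exponential chart at $gx_P$. Let $\exp(Z_P)x_P$ have the law of $\theta_0$ conditioned on $P$. Note that $g\exp(Z_P)x_P=\exp(\Ad(g)Z_P)gx_P$.

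As $L\to\infty$, the measure of the cells of $\cP_L$ and $g^{-1}\cP_L$ which are not contained in a single $P$ tends to zero. In the chart, each cell meets boundedly many cubes of side $e^{-L}$, and conversely. So by \eqref{eq:I1},
\[
\Fl_L(\theta_0,g)=\sum_P\theta_0(P)\big(H_{\Ad(g)Z_P}(L)-H_{Z_P}(L)\big)+O(1)+o_{L\to\infty}(1),
\]
where the $O(1)$ does not depend on $U$. For the same reason, if $R$ is large in terms of $\vre$ and $\delta$, then
\begin{align*}
M_N&:=\frac1N\sum_{L<N}\PP\big((0,L)\text{ is mixed}\mid\FF_0\big)\\
&\ \le\sum_P\theta_0(P)\mix_{\vre/2,R,N}(Z_P)+\delta+o_{N\to\infty}(1).
\end{align*}
By \eqref{eq:osel}, \eqref{eq:lip} and \eqref{eq:compare2}, replacing $\Ad(g_{0,U})$ by $e^{UA}$ costs $o(U)$ in conditional expectation, uniformly in $P$ and $L$. Proposition \ref{prop:linear} and the convexity of $t\mapsto t_+$ now give
\[
\liminf_{U\to\infty}\ \liminf_{N\to\infty}\ \big(F_{U,N}-c\,(M_N-2\delta)_+\big)\ge0\qquad\text{almost surely}.
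\]
Since $\E F_{U,N}=0$, two applications of Fatou's lemma show that $\E[c\,(M_N-2\delta)_+]\to0$. Hence $\limsup_N\E M_N\le2\delta+\PP(R_0>R)$. Let $R\to\infty$ and then $\delta\to0$.
\end{proof}

It remains possible that full and empty scales alternate. We exclude this by showing that the walk moves an empty scale and a finer full scale towards each other, and produces a mixed scale where they meet.

\begin{lem}\label{lem:transport}
Let $\theta$ be a probability measure on $X$, let $g\in G$, and let $L_1,L_2\ge0$ be integers with $\big|L_1-L_2-|g|\big|\le C_0+1$. For a suitable constant $C$, on the set of $y$ with $r(gy)\ge Ce^{-L_2}$ we have
\[
I(\cP_{L_1+R}\mid\cP_{L_1})\le I(g^{-1}\cP_{L_2+R}\mid g^{-1}\cP_{L_2})+(D-1)R+O_*(1).
\]
\end{lem}

\begin{proof}
Write $\cP=\cP_{L_1}$, $\cQ=\cP_{L_1+R}$, $\cP'=g^{-1}\cP_{L_2}$ and $\cQ'=g^{-1}\cP_{L_2+R}$. Then
\[
I(\cQ|\cP)\le I(\cP'|\cP)+I(\cQ'|\cP\vee\cP')+I(\cQ|\cP\vee\cQ').
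\]
The first term is $O_*(1)$ by \eqref{eq:I1}. The second is at most $I(\cQ'|\cP')+O_*(1)$ by \eqref{eq:I2}.

The cell of $\cP\vee\cQ'$ at $y$ consists of points $\exp(v)y$ with $\|v\|\ll e^{-L_1}$. By the assumption on $r(gy)$, these also satisfy $\|\Ad(g)v\|\ll e^{-L_2-R}$. So the component of $v$ along a most expanded direction of $\Ad g$ is $O(e^{-L_1-R})$. The cell therefore meets $O(e^{(D-1)R})$ cells of $\cQ$, and \eqref{eq:I1} bounds the third term.
\end{proof}

\begin{prop}\label{prop:full}
For all $\delta,\vre'>0$ there are arbitrarily large $L$ with $\PP\big(I_0(L)\ge(D-\vre')L\big)\ge1-\delta$.
\end{prop}

\begin{proof}
Take $\alpha\le1$ from Lemma \ref{lem:posdim} for $\delta/2$. Let $\vre\le\alpha/4$ and $N'=\lfloor\alpha N/(4D)\rfloor$. We say that an event is \emph{likely} if its probability tends to $1$ when $N\to\infty$ and then $R\to\infty$. We write $o(1)$ for variables which tend to $0$ in probability in the same limit.

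For $N_1\le N$, telescoping gives
\begin{equation}\label{eq:telescope}
I_0(N_1)=\frac1R\sum_{L<N_1}a_0(L)+o(N).
\end{equation}
By \eqref{eq:range} and Lemma \ref{lem:mixed}, it follows that
\[
I_0(N)\le\vre N+D\,\#\{L<N:(0,L)\text{ is full}\}+o(N).
\]
So it is likely that, if $I_0(N)\ge\alpha N$, then $(0,L')$ is full for at least $N'$ values $L'\in[N',N)$.

Consider pairs $\vre N'\le L<N'\le L'<N$. By Lemma \ref{lem:growth} and stationarity, it is likely that $|g_{0,n}|\ge N$ for $n=\lceil2N/\lambda\rceil$. In that case let $u\le n$ be least with $|g_{0,u}|\ge(L'-L)/2$, and let $L''=\lfloor(L+L')/2\rfloor$. Given the process, $(u,L'')$ determines $(L,L')$ up to boundedly many choices.

Apply Lemma \ref{lem:transport} to $(\theta_0,g_{0,u},L',L'')$ and to $(\theta_u,g_{0,u}^{-1},L'',L)$. By \eqref{eq:sublinear}, it is likely that the conditions on $r$ hold for all pairs at once. We get
\[
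a_0(L')-(D-1)R-O_*(1)\le a_u(L'')\le a_0(L)+(D-1)R+O_*(1).
\]
Thus, if $(0,L)$ is empty and $(0,L')$ is full, then $(u,L'')$ is mixed, apart from an event of probability $O(e^{-cR})$ for each pair. By Lemma \ref{lem:mixed} and stationarity, there are $o(N^2)$ mixed pairs $(u,L'')$ in the relevant range. So the number of pairs with $(0,L)$ empty and $(0,L')$ full is $o(N^2)$.

On the event $I_0(N)\ge\alpha N$, therefore, only $o(N)$ scales in $[\vre N',N')$ are empty. Also only $o(N)$ of them are mixed. By \eqref{eq:range} and \eqref{eq:telescope}, on this event
\[
I_0(N')\ge(D-\vre)(1-\vre)N'-o(N).
\]
It remains to choose $\vre$ small, then $R$ large, and then $N$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Let $f$ be as in \eqref{eq:mixing}, with $|f|\le1$. Fix $\delta>0$ and take $\Omega_*$ from Lemma \ref{lem:growth}. For large $L$ let $n=\lfloor L/(2C_0)\rfloor$, and put
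\[
F(z)=\E\big[1_{\Omega_*}\operatorname{sgn}(\theta_0(f))\,f(g_{-n,0}z)\ \big|\ \FF_{-n}\big].
\]
Then $|F|\le1$, the Lipschitz constant of $F$ is $O(e^{L/2})$, and
\[
\E\big[1_{\Omega_*}|\theta_0(f)|\big]=\E\,\theta_{-n}(F).
\]

We can write $F=\sum_gw_g\,f\circ g$, where $|w_g|\le\PP(\Omega_*\cap\{g_{-n,0}=g\}\mid\FF_{-n})$. For each $g$ choose a unit vector $v\in\fg$ with $\|gv\|\le1$, so that $|g'g^{-1}|\ge\log\|g'v\|$. By Lemma \ref{lem:growth}, the $g'$ with $|g'g^{-1}|<\lambda n/2$ have total weight $O(e^{-cn})$. Expanding the square and using \eqref{eq:mixing}, we get $\|F\|_{L^2(m_X)}\ll e^{-c'L}$, with $c'>0$ independent of $L$.

Apply Proposition \ref{prop:full} with $\vre'=c'/2$. For arbitrarily large $L$, with probability at least $1-2\delta$, the cell $\cP_L(y_{-n})$ has $\theta_{-n}$-measure at most $e^{-(D-\vre')L}$ and $m_X$-measure $\gg e^{-DL}$. Comparing the two measures on such cells gives
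\[
\E\,\theta_{-n}(|F|)\le2\delta+O\big(e^{-L/2}+e^{\vre'L}e^{-c'L}\big).
\]
Hence $\E|\theta_0(f)|\le3\delta$. As $\delta$ and $f$ were arbitrary, $\theta_0=m_X$ almost surely.
\end{proof}

\section{Exceptional positions}\label{sec:except}
We return to an expanding measure $\beta$ on $B$, and prove Theorem \ref{thm:ext}. By the definition, there are events $\Omega_0$ of probability arbitrarily close to $1$ with the following property. For each $i\ge1$ there are $m_i\ge i$ and $N_i$ such that
\begin{equation}\label{eq:uniform}
\sum_{l<N}q_l^{m_i}\le N/i\qquad\text{on }\Omega_0,\text{ for all }N\ge N_i.
\end{equation}
Fix such an event, and fix $x\in X$. Let $\mathcal Z_n=\{g_{0,n}x:b\in B\}$, a set of at most $|E|^n$ points. Let $\Delta$ be a continuous function on the space of probability measures on $\bar X$, with $\Delta(m_X)=0$.

\begin{prop}\label{prop:except}
For every $\vre>0$ there is $k$ such that the following holds for all large $N$ and all $n\le N^{1/3}$. If $\theta$ is the uniform measure on $k$ points of $\mathcal Z_n$ with mutual distances at least $e^{-n^2}$, then
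\[
\beta\Big(\Omega_0\cap\Big\{\frac1N\sum_{n\le l<N}\Delta(g_{n,l}\theta)>\vre\Big\}\Big)\le e^{-\sqrt N}.
\]
\end{prop}

To control the cusps we use the height functions of \cite{EMM,BQ2}, in logarithmic form.

\begin{lem}\label{lem:height}
For every $Q>0$ there is a function $\hgt:X\to[0,\infty)$ with compact zero set, and for each $y\in X$ a set $V(y)\subseteq\cV$ of at most $D$ vectors, such that:
\begin{itemize}
\item[(a)] $|\hgt(gy)-\hgt(y)|\le D|g|$ for all $g\in G$;
\item[(b)] if $D|g|\le Q$, $0<a\le Q$, and $\|gv\|\ge e^a$ for all $v\in V(y)$, then $\hgt(gy)\le\max(0,\hgt(y)-a)$.
\end{itemize}
\end{lem}

\begin{proof}
If $X$ is compact, take $\hgt=0$. Suppose that it is not.

If the real rank is at least two, Margulis' arithmeticity theorem \cite{Ma} gives an $\Ad(\Lambda)$-invariant lattice $\fg_\Z\subseteq\fg$, which we scale to have covolume one. The map $g\Lambda\mapsto\Ad(g)\fg_\Z$ is proper. For a primitive subgroup $S$ of rank $j\in[0,D]$ of the lattice attached to $y$, with covolume $\|S\|$, put
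\[
\varphi(S)=-\log\|S\|-2Qj(D-j),\qquad\hgt(y)=\max_S\varphi(S).
\]
The ranks $0$ and $D$ give the value $0$. The zero set of $\hgt$ is compact by Mahler's criterion, and (a) is clear.

Let $S\ne S'$ have the same rank, and let $S''$ be the saturation of $S+S'$. The inequality $\|S\cap S'\|\,\|S''\|\le\|S\|\,\|S'\|$ gives
\[
\varphi(S)+\varphi(S')+4Q\le\varphi(S\cap S')+\varphi(S'')\le2\hgt(y).
\]
So in each rank at most one $S$ has $\varphi(S)>\hgt(y)-2Q$. Let $V(y)$ consist of unit volume elements of those with $0<j<D$. In (b), their values drop by at least $a$. The values of the other nontrivial proper subgroups stay at most $\hgt(y)-Q$.

In real rank one we use reduction theory (\cite{GR}; see also \cite[\S3]{KW}). The volume elements of the Lie algebras of the unipotent groups attached to the cusps form a discrete set $\mathcal C(y)$ of nonzero decomposable vectors, with $\mathcal C(gy)=g\mathcal C(y)$. The least norm in $\mathcal C(y)$ tends to $0$ as $y\to\infty$. For some $\rho_0>0$, at most one element up to sign has norm less than $\rho_0$. Put $\varphi(v)=\log(\rho_0/\|v\|)-2Q$ and $\hgt(y)=\max(0,\max_{\mathcal C(y)}\varphi)$, and argue as before.
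\end{proof}

We will use this together with a simple count. Suppose that numbers $f_l\ge0$ satisfy $f_{l+m}\le f_l+Q$ for all $l$, and $f_{l+m}\le\max(0,f_l-a)$ for all $l\in[n,N)$ outside a set $\mathcal B$. Summing $f_{l+m}-f_l$ gives
\begin{equation}\label{eq:count}
a\,\#\{l\in[n,N):f_{l+m}>0\}\le\sum_{n\le l<n+m}f_l+(Q+a)\,\#\mathcal B.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:except}]
Suppose the contrary. For each $k$ we find $N\ge k$, $n\le N^{1/3}$ and $\theta$ such that the event $\Omega_k$ in the statement has probability greater than $e^{-\sqrt N}$. Choose $b$ with law $\beta(\cdot\mid\Omega_k)$, and choose $l$ uniformly in $[n,N)$. As $k\to\infty$, the laws of the sequences $(g_{n,l+j}\theta,\,b_{l+j})_j$ converge along a subsequence. The limit is a stationary process $(\theta_j,b_j)_{j\in\Z}$ of measures on $\bar X$ and letters, with $\theta_j=g_{b_j}\theta_{j-1}$ and $\E\Delta(\theta_0)\ge\vre$.

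We check the hypotheses of Theorem \ref{thm:rigid}, which will give a contradiction. Fix a large $i$ and let $m=m_i$. The exceptional events in \eqref{eq:azuma} have probability $O(e^{-cN})$, so their probability given $\Omega_k$ tends to zero. Below, the constants in $O(1/i)$ do not depend on $i$.

\smallskip
\emph{No mass escapes.} Let $y$ be one of the $k$ points, and let $y_l=g_{n,l}y$. Use Lemma \ref{lem:height} with $Q=DC_0m$ and $a=\lambda m$. Given $\FF_l$, the probability that $g_{l,l+m}$ fails to expand some vector of $V(y_l)$ by $e^a$ is at most $Dq_l^m$. By \eqref{eq:azuma} and \eqref{eq:uniform}, this failure occurs for $O(N/i)$ values of $l$, with conditional probability tending to $1$.

Since $\hgt(y)=O(n+1)=o(N)$, \eqref{eq:count} shows that $y_l$ lies in the compact set $X_i=\{\hgt=0\}$ for all but $O(N/i)$ values of $l$. This is uniform in $y$. Hence $\E\theta_0(X_i)\ge1-O(1/i)$, and $\theta_0(X)=1$ almost surely.

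\smallskip
\emph{There are no atoms.} Let $y'$ be another of the $k$ points. Choose $\rho>0$ so small that $2e^{3C_0m}\rho\le c_0\inf_{X_i}r$, and put
\[
f_l=\max\big(0,\log(\rho/\dist(y_l,y'_l))\big).
\]
Then $f_{l+m}\le f_l+C_0m$, and the initial values are $O(n^2+1)=o(N)$. If $\dist(y_l,y_l')\ge e^{C_0m}\rho$, then $f_{l+m}=0$. Otherwise, if $y_l\in X_i$, write $y_l'=\exp(v)y_l$ with $v$ small. Whenever $g_{l,l+m}$ expands $v$ by $e^{\lambda m}$, we have $f_{l+m}\le\max(0,f_l-\lambda m+\log4)$.

As before, \eqref{eq:count} shows that $\dist(y_l,y'_l)\ge\rho$ for all but $O(N/i)$ values of $l$. Pairs with $y=y'$ have weight $1/k$. Therefore $\E\,(\theta_0\otimes\theta_0)\{\dist<\rho\}=O(1/i)$, and $\theta_0$ has no atoms.

\smallskip
\emph{Expansion persists.} As $v$ ranges over $\cV$, the set of words of length $m$ which fail to expand $v$ by $e^{\lambda m}$ ranges over a finite family $\mathcal S$. Let $(\omega_S)_{S\in\mathcal S}$ be a partition of unity by continuous functions of finitely many of the coordinates $(\theta_j,b_j)$, $j\le0$. Before the limit these functions are $\FF_l$-measurable. So \eqref{eq:azuma} and \eqref{eq:uniform} give, in the limit,
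\[
\E\sum_S\omega_S\,1_S(b_1,\dots,b_m)\le1/i.
\]
Such partitions of unity are dense in $L^1$ among the $\FF_0$-measurable ones. Taking the supremum gives $\E q_0^{m_i}\le1/i$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:ext} and \ref{thm:main}]
Fix $\vre>0$. Let $\Delta(\theta)=\sup_{b,\kappa}|\int F(b,\kappa,\cdot)\,d\theta|$, and take $k$ from Proposition \ref{prop:except}. By uniform continuity there is a finite set $K_0\subseteq K$ such that each $\kappa\in K$ has some $\kappa_0\in K_0$ with $|F(b,\kappa\kappa',y)-F(b,\kappa_0\kappa',y)|\le\vre$ for all $b,\kappa',y$.

Let $n\le N^{1/3}$. For $\kappa_0\in K_0$ put
\[
\mathcal E(\kappa_0)=\Big\{z\in\mathcal Z_n:\frac1N\sum_{n\le l<N}F(T^lb,\ \kappa_0k_{b_{n+1}}\cdots k_{b_l},\ g_{n,l}z)>\vre\Big\}.
\]
This set depends only on $T^nb$. If it contains $k$ points with mutual distances at least $e^{-n^2}$, then the uniform measure on them satisfies the inequality in Proposition \ref{prop:except}. There are at most $|E|^{kn}$ choices of $k$ points. So for large $N$, this happens on a subset of $\Omega_0$ of probability at most $e^{-\sqrt N/2}$.

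On the rest of $\Omega_0$, the union of the sets $\mathcal E(\kappa_0)$ is covered by $k|K_0|$ open balls of radius $e^{-n^2}$, whose centers are functions of $T^nb$. If $S_N>3\vre$ and $N$ is large, then $z_n$ lies in this union. By the definition of $\pi_n$,
\begin{equation}\label{eq:key}
\beta\big(\Omega_0\cap\{S_N>3\vre\}\big)\le k|K_0|\,\pi_n+e^{-\sqrt N/2}\qquad(n\le N^{1/3}).
\end{equation}
The same applies to $-F$. Since $\beta(\Omega_0)$ is arbitrarily close to $1$, this proves (i).

For (ii), let $N^{(j)}=\lceil(1+\vre)^j\rceil$, and let $n_j$ minimize $\pi_n$ on the interval $[\frac12(N^{(j)})^{1/3},(N^{(j)})^{1/3}]$. Then $\pi_{n_j}\ll\sum\pi_n/n$, the sum being over this interval. Each $n$ lies in $O_\vre(1)$ of the intervals, so $\sum_j\pi_{n_j}<\infty$. By \eqref{eq:key} and the Borel--Cantelli lemma, $\limsup_j|S_{N^{(j)}}|\le3\vre$ almost everywhere on $\Omega_0$. As $F$ is bounded, $\limsup_N|S_N|=O(\vre)$ there. This proves (ii).
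\end{proof}

\section{Examples}\label{sec:examples}
We now verify expansion for walks which come from similarities. Let $G=\SL^\pm_{d+1}(\R)$ and $\Lambda=\GL_{d+1}(\Z)$, so that $X$ is the space of unimodular lattices. Put
\[
a_t=\begin{bmatrix}e^{t/(d+1)}I_d&0\\0&e^{-dt/(d+1)}\end{bmatrix},\quad
u(s)=\begin{bmatrix}I_d&s\\0&1\end{bmatrix},\quad
k_O=\begin{bmatrix}O&0\\0&1\end{bmatrix}.
\]
To a similarity $\phi(s)=e^{-t}Os+\sigma$ we attach $g_\phi=k_O^{-1}a_tu(\sigma)$. Then
\begin{equation}\label{eq:cocycle}
u(s)g_\phi=k_O^{-1}a_tu(\phi(s)),\qquad g_{\phi\circ\psi}=g_\psi g_\phi.
\end{equation}

Let $\phi_e(s)=e^{-t_e}O_es+\sigma_e$ $(e\in E)$ be contracting similarities, and let $g_e=g_{\phi_e}$. The system is \emph{irreducible} if no proper affine subspace is invariant under all the $\phi_e$. For a word $w=w_1\dots w_n$ put $\phi_w=\phi_{w_1}\circ\dots\circ\phi_{w_n}$ and $g_w=g_{\phi_w}$. Let
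\[
s(b)=\lim_n\phi_{b_1\dots b_n}(0),\qquad s_n=s(T^nb).
\]
Fix a closed ball $\mathbb B$, centered at $0$, which every $\phi_e$ maps into its interior.

Fix a norm on the real polynomials of degree at most $j$ on $\R^d$, and put
\[
p_n^j(\rho)=\sup_{\deg P\le j,\ \|P\|=1}\beta\big(|P(s_n)|<\rho\ \big|\ \FF_n\big).
\]

\begin{dfn}\label{def:nonflat}
The measure $\beta$ is \emph{non-flat} if the following holds for $j=1$:
\begin{equation}\label{eq:nonflat}
\lim_{\rho\to0}\limsup_{N\to\infty}\frac1N\sum_{n<N}p_n^j(\rho)=0\qquad\beta\text{-a.s.}
\end{equation}
\end{dfn}

In words, at most scales the conditional measures are not concentrated near affine hyperplanes.

\begin{lem}\label{lem:elliptic}
If the system is irreducible and $\beta$ is elliptic, then there are $c,C>0$ such that for every affine hyperplane $\mathcal H$ and all $n,m$,
\begin{equation}\label{eq:decay}
\beta\big(\phi_{b_{n+1}\dots b_{n+m}}(\mathbb B)\cap\mathcal H\ne\emptyset\ \big|\ \FF_n\big)\le Ce^{-cm}.
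\end{equation}
Any measure satisfying \eqref{eq:decay} is non-flat.
\end{lem}

\begin{proof}
The affine span of the limit set is invariant, so it is $\R^d$. By compactness, every hyperplane has some point of the limit set at distance at least a fixed positive constant from it. Hence there is $m_0$ such that every hyperplane is missed by $\phi_w(\mathbb B)$ for some $w\in E^{m_0}$. Apply this to the preimage of $\mathcal H$ after each block of $m_0$ letters. It gives \eqref{eq:decay} with right side $(1-p^{m_0})^{\lfloor m/m_0\rfloor}$.

If the image of $\mathbb B$ in \eqref{eq:decay} misses $\mathcal H$, then $\dist(s_n,\mathcal H)\gg e^{-m\max t_e}$. This gives the last assertion.
\end{proof}

\begin{prop}\label{prop:nonflat}
A non-flat measure is expanding.
\end{prop}

\begin{proof}
We first prove \eqref{eq:nonflat} for all $j$, by induction. Fix a small $\rho$, and let $\|P\|=1$ and $|P(s_n)|<\rho'$, where $\rho'$ will be much smaller than $\rho$. Then some partial derivative of $P$ has norm $\gg1$. So the case $|\nabla P(s_n)|<\rho$ has conditional probability at most $p_n^{j-1}(C\rho)$.

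Otherwise, let $\phi=\phi_{b_{n+1}\dots b_{n+m}}$, with ratio $\varrho$. On $\mathbb B$, the function $P\circ\phi$ is within $O(\varrho^2)$ of its affine Taylor polynomial at $0$. The latter is $\FF_{n+m}$-measurable and, for large $m$, has gradient of length at least $\varrho\rho/2$. Choose $m$ so large that always $\varrho\le\rho^2$, and then $\rho'$ so small that always $\rho'\le\varrho\rho^2$. We get
\[
p_n^j(\rho')\le p_n^{j-1}(C\rho)+\E\big[p^1_{n+m}(C\rho)\mid\FF_n\big].
\]
By \eqref{eq:azuma}, removing the conditional expectation does not change the upper limit of the averages. This completes the induction.

The rest is the representation theoretic argument of \cite[\S6]{SW}. The weights of $a_t$ on $\bigwedge^j\fg$ are integers. For $v\in\cV$, let $P_v(s)$ be the component of $u(s)v$ in the sum of the positive weight spaces. It is a polynomial map of bounded degree.

We claim that $P_v\ne0$. Otherwise every $u(s)v$ lies in the sum $V_{\le0}$ of the other weight spaces. This space is invariant under the lower block triangular group, whose product with $u(\R^d)$ is dense in $\SL_{d+1}(\R)$. So the span of $\SL_{d+1}(\R)v$ lies in $V_{\le0}$. On this span $a_t$ has determinant one, so it acts trivially, and hence so does $\SL_{d+1}(\R)$. Then $v$ represents a nontrivial proper ideal of $\fg$, which is absurd.

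By compactness, $\|P_v\|\gg1$ on $\cV$. By \eqref{eq:cocycle},
\[
\|g_{n,n+m}v\|\gg e^{m\min t_e}\|P_v(s_n)\|.
\]
So \eqref{eq:nonflat} gives expansion with $\lambda=\frac12\min t_e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:walk}]
Each of the given matrices is $g_{\phi_e}$ for a similarity $\phi_e$ of ratio $c_e^{-d-1}$, with $\phi_e^{-1}(0)=-c_e^d\mathbf y_e$. An invariant affine subspace contains the fixed point $0$ of $\phi_1$, and hence all the $\mathbf y_e$. So the system is irreducible. Now apply Lemma \ref{lem:elliptic}, Proposition \ref{prop:nonflat} and Theorem \ref{thm:main}.
\end{proof}

\begin{example}\label{ex:states}
Let the system be irreducible and $\beta$ elliptic. Suppose that the first $n$ letters and the remaining ones are conditionally independent given a state which takes at most $M_n$ values. We claim that $\pi_n\ll_xM_ne^{-cn}$ for some $c>0$. Thus \eqref{eq:test} holds whenever $M_n=e^{o(n)}$. Independent letters correspond to $M_n=1$.

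Summing over the states gives $\pi_n\le M_n\sup_y\beta(\dist(z_n,y)<e^{-n^2})$. The parameters $(O,t,\sigma)$ of $\phi_{b_1\dots b_n}$ range over a set covered by $O_x(n)$ pieces of small diameter, depending on $x$. Suppose that $w$ and $w'$ have parameters in the same piece, and that both carry $x$ to within $e^{-n^2}$ of $y$. Then $g_w^{-1}g_{w'}$ is near the identity and moves $x$ by at most $2e^{C_0n-n^2}$. For large $n$ this forces $|\sigma-\sigma'|\le e^{-n^2/2}$, so that $\sigma\in\phi_{w'}(\mathbb B)$. By \eqref{eq:decay}, each piece contributes $O(e^{-cn})$, and the claim follows after decreasing $c$.
\end{example}

\part{Diophantine approximation on fractals}

\section{Main results -- Measures on self-similar sets}\label{sec:dioph}
We keep the notation of \S\ref{sec:examples}, and let $x_0=\Z^{d+1}$. A vector $s\in\R^d$ is \emph{badly approximable} if $\inf q^{1/d}\|qs-\mathbf p\|>0$, the infimum being over $q\in\N$ and $\mathbf p\in\Z^d$. By Dani's correspondence \cite{Da}, this holds exactly when the trajectory $(a_tu(s)x_0)_{t\ge0}$ is bounded. Following \cite{SW}, $s$ is \emph{of generic type} if this trajectory is equidistributed with respect to $m_X$.

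Throughout Part 2 the system $(\phi_e)$ is irreducible and satisfies the \emph{open set condition}: some nonempty open set contains its images under the $\phi_e$, and these images are disjoint. We define $\varpi_n$ by \eqref{eq:varpi}, and put $z_n=g_{0,n}x_0$.

\begin{thm}\label{thm:dioph}
Let $\beta$ be non-flat.
\begin{itemize}
\item[(i)] If $\varpi_n\to0$, then for $\beta$-a.e.\ $b$ the trajectory of $s(b)$ is dense in $X$. In particular, $s(b)$ is not badly approximable.
\item[(ii)] If $\sum\varpi_n/n<\infty$, then $s(b)$ is of generic type for $\beta$-a.e.\ $b$.
\end{itemize}
\end{thm}

For every such system, both conditions on $\varpi_n$ are optimal.

\begin{thm}\label{thm:sharp}
\begin{itemize}
\item[(i)] For every $\delta>0$ there is a non-flat $\beta$, with $\varpi_n\le\delta$ for large $n$, such that $s(b)$ is almost surely badly approximable.
\item[(ii)] Let $\delta_n\in[1/n,1]$ be non-increasing with $\sum\delta_n/n=\infty$. There is an elliptic $\beta$, with $\varpi_n\le\delta_n$ and $\pi_n\ll\delta_n$ for large $n$, such that almost surely $s(b)$ is not of generic type and $(z_n)$ is not equidistributed.
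\end{itemize}
\end{thm}

In view of Lemma \ref{lem:elliptic}, these two theorems contain Theorem \ref{thm:fractal}.

\section{From the walk to the flow}\label{sec:flow}
Put $\kappa_n=k_{O_{b_1}}\cdots k_{O_{b_n}}$ and $\mathsf t_n=t_{b_1}+\dots+t_{b_n}$. By \eqref{eq:cocycle},
\begin{equation}\label{eq:flow}
a_{\mathsf t_n+t}\,u(s(b))\,x_0=\kappa_n\,a_t\,u(s_n)\,z_n .
\end{equation}
So between the times $\mathsf t_n$ and $\mathsf t_{n+1}$, the trajectory lies in the image of $z_n$ under a fixed compact subset of $G$.

\begin{lem}\label{lem:words}
For the starting point $x_0$ we have $\pi_n\ll\varpi_n$.
\end{lem}

\begin{proof}
It suffices to show that, for large $n$, a ball of radius $e^{-n^2}$ contains $g_wx_0$ for only boundedly many $w\in E^n$. Fix one such $w$, and let $w'$ be another. The matrix $g_w^{-1}g_{w'}$ has norm $e^{O(n)}$ and moves $x_0$ by at most $e^{O(n)-n^2}$. So it is within $e^{-n^2/2}$ of some $\gamma\in\GL_{d+1}(\Z)$.

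This matrix is $g_\psi$, where $\psi=\phi_{w'}\circ\phi_w^{-1}$. The last row of $\gamma$ must therefore be $(0,\dots,0,1)$, so the ratio of $\psi$ is close to $1$. Also $\psi$ maps a point of $\mathbb B$ into $\mathbb B$. Hence $\gamma$ lies in a fixed finite set.

Two words $w',w''$ giving the same $\gamma$ have maps which differ by $O(e^{-n^2/2})$ on bounded sets. By the open set condition there is a point whose images under distinct words of length $n$ are at least $e^{-O(n)}$ apart. So $w'=w''$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dioph}]
Let $f\in C(\bar X)$ with $m_X(f)=0$. For $\kappa$ in the compact group $\{k_O:O\in\mathrm O_d(\R)\}$, put
\[
F(b,\kappa,y)=\int_0^{t_{b_1}}f\big(\kappa\,a_t\,u(s(b))\,y\big)\,dt.
\]
By \eqref{eq:flow}, $NS_N=\int_0^{\mathsf t_N}f(a_tu(s(b))x_0)\,dt$. Theorem \ref{thm:ext} applies, by Proposition \ref{prop:nonflat} and Lemma \ref{lem:words}. Since $\mathsf t_N\asymp N$ and the differences $\mathsf t_{N+1}-\mathsf t_N$ are bounded, (ii) follows by taking a countable dense set of functions $f$.

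In case (i), a diagonal argument gives a subsequence of values of $N$ along which $S_N\to0$ almost surely for all these $f$. The trajectory is then equidistributed along the times $\mathsf t_N$ in this subsequence, and in particular it is dense.
\end{proof}

\section{Measures which steer the walk}\label{sec:sharp}
In this section we prove Theorem \ref{thm:sharp}. The uniform Bernoulli measure is expanding, by Lemma \ref{lem:elliptic} and Proposition \ref{prop:nonflat}. For it, $q_n^m$ is a constant $q^m$, and $q^m\to0$.

Given $m$, take $\hgt$ from Lemma \ref{lem:height} with $Q=DC_0m$. Say that $w\in E^m$ \emph{steers} $y$ if
\[
\hgt(g_wy)\le\max(0,\hgt(y)-\lambda m).
\]
Every $y$ is steered by all but a proportion $Dq^m$ of the words.

\begin{proof}[Proof of Theorem \ref{thm:sharp}\textup{(i)}]
Choose $n_0$ with $|E|^{-n_0}\le\delta$. Choose $m$ so large that $D|E|^{n_0}q^m\le1/2$, and that the right side of \eqref{eq:decay}, for the uniform measure, is at most $1/4$.

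Let the first $n_0$ letters be uniform. Choose the later letters independently of these, in blocks of length $m$. The block after time $l$ is uniform among the words which steer all the points $g_{n_0,l}g_wx_0$, $w\in E^{n_0}$. Then $\varpi_n\le\delta$ for $n\ge n_0$.

At least half of the words are allowed in each block. So the image of $\mathbb B$ under a block meets a given hyperplane with conditional probability at most $1/2$. This gives \eqref{eq:decay}, so $\beta$ is non-flat. Finally, the height of the walk is eventually $0$ at the end of every block. By \eqref{eq:flow} the trajectory of $s(b)$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}\textup{(ii)}]
The process will hide a few blocks from itself, and make a new guess at them in each dyadic interval of time.

Fix $m$ with $Dq^m<1$, and let $M=|E|^m$. Divide time into blocks of length $m$. Put $N_j=2^jm$, and call $(N_j,N_{j+1}]$ the $j$th \emph{epoch}. Let $\ell_j\ge0$ be the least integer with $M^{-\ell_j}\le\delta_{N_{j+1}}$. Then $\ell_j$ is non-decreasing, $\ell_j=O(j)$, and by Cauchy condensation
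\begin{equation}\label{eq:diverge}
\sum_jM^{-\ell_j}\ge M^{-1}\sum_j\delta_{N_{j+1}}=\infty.
\end{equation}

Fix a large $j_0$. Declare $\ell_{j_0}$ of the blocks before time $N_{j_0}$ to be \emph{secret}, and also the last $\ell_{j+1}-\ell_j$ blocks of the $j$th epoch for each $j\ge j_0$. So there are $\ell_j$ secret blocks before time $N_j$. The secret blocks, and all blocks before time $N_{j_0}$, are independent and uniform.

At the start of the $j$th epoch, draw a fresh uniform guess for the $\ell_j$ earlier secret blocks. Let $\tilde z$ be the walk from $x_0$ in which these blocks are replaced by the guess. Each non-secret block of the epoch is chosen by an independent coin toss. With probability $1-\eta$ it is the first word of $E^m$ which steers the current position of $\tilde z$. With probability $\eta$ it is uniform. The constant $\eta>0$ is fixed below.

Given the past, each block takes each value with probability at least $\eta/M$. So the resulting measure $\beta$ is elliptic. The non-secret letters are jointly independent of the secret ones. Hence
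\[
\varpi_n\le M^{-\ell_j}\le\delta_n\qquad(N_j\le n<N_{j+1}),
\]
and $\pi_n\ll\delta_n$ by Lemma \ref{lem:words}.

Given the secret blocks, the guesses are correct independently, with probabilities $M^{-\ell_j}$. By \eqref{eq:diverge}, almost surely infinitely many are correct. Almost surely, too, the proportion of uniformly chosen blocks in the $j$th epoch tends to $\eta$. Fix an outcome with both properties, and suppose that the walk or the trajectory is equidistributed. Then there is no escape of mass, so by \eqref{eq:flow} and Lemma \ref{lem:height}(a) we have $\hgt(z_n)=o(n)$.

In an epoch with a correct guess, $\tilde z=z$ until the secret blocks at its end. Apply \eqref{eq:count} to the heights at the ends of the blocks. It shows that the proportion of blocks of this epoch which end with positive height is at most $C\eta+o(1)$.

Thus there is a compact set $X_0$, independent of $\eta$, such that during these epochs both the walk and the trajectory spend a proportion at most $C'\eta+o(1)$ of their time outside $X_0$. Here $C$ and $C'$ do not depend on $\eta$. Each epoch takes up a fraction of the elapsed time which is bounded below. So equidistribution would force $m_X(X\smallsetminus X_0)\le C'\eta$. As $X$ is not compact, we can choose $\eta$ so small that this is false.
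\end{proof}

\end{document}
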